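**Splittings of the toric boundary, K-theory, and Oda's conjecture**

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a nonsingular projective toric variety whose anticanonical class is a sum $A+B$ of two ample classes. We show that the number of reduced invariant divisors in the class $A$ is (i) an Euler characteristic on $X\times X$, given by an explicit element of the $K$-ring. We also describe (ii) the signed count, as an Euler characteristic on a complete intersection with trivial dualizing sheaf, and the vanishing of the number in terms of (iii) linear independence in $K(X)$ and (iv) Frobenius splitting in characteristic two. It follows that Oda's conjecture on projective normality is equivalent to the non-vanishing of one twisted Dirac index for every spin toric Fano manifold. The conjecture itself is not decided here.

## 1. Introduction

Let $X$ be a nonsingular projective toric variety of dimension $n\ge 1$ over an algebraically closed field, with character lattice $M$. Let $D_1,\dots,D_d$ be its invariant prime divisors and $x_1,\dots,x_d$ their defining sections. For $a\in\mathbb R^d$ write $[a]$ for the class of $\sum a_jD_j$. There is an exact sequence
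$$0\to M\to\mathbb Z^d\to \operatorname{Pic}(X)\to 0,$$
and $\operatorname{Pic}(X)$ is free of rank $\rho=d-n$. For a class $E$ put
$$P(E)=\{a\in\mathbb R^d_{\ge0}:[a]=E\}.$$
The monomials $x^a$ with $a\in P(E)\cap\mathbb Z^d$ form a basis of $H^0(X,E)$. The polytopes $P(E)$ with $E$ ample are exactly the smooth lattice polytopes. See [F] for these facts.

For $S\subset\{1,\dots,d\}$ put $D_S=\sum_{j\in S}D_j$ and $t^S=\prod_{j\in S}t_j$, and write $S^c$ for the complement of $S$. Thus $-K_X=D_S+D_{S^c}$. We use the same letter for a class and its line bundle.

Oda's conjecture [O], in its best known form, says that every smooth polytope $P$ is *normal*: each lattice point of $kP$ is a sum of $k$ lattice points of $P$. A monomial may be divisible by another for reasons that look purely arithmetic. We show that the number of factorizations is nevertheless given exactly by the Riemann–Roch theorem on an auxiliary variety.

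**Definition 1.1.** Suppose that $-K_X=A+B$ with $A$ and $B$ ample. Set
$$\mathcal P(A)=\{S: D_S\sim A\},\qquad p_A(t)=\sum_{S\in\mathcal P(A)}t^S .$$
Let $\mathcal E(A)$ be the set of classes $E\in\operatorname{Pic}(X)$ such that $2E=A-D_S$ for some $S$. Let $Z\subset X\times X$ be the zero scheme of the $d$ sections $x_j\boxtimes x_j$.

The elements of $\mathcal P(A)$ are the nef partitions of $X$ of type $(A,B)$. The main result is the following.

**Theorem 1.2.** *Suppose that $-K_X=A+B$ with $A$ and $B$ ample.*

*(i) One has*
$$p_A(t)=\chi\Big(X\times X,\ (A\boxtimes B)\prod_{j=1}^d\big(t_j\,\mathcal O(-D_j)\boxtimes\mathcal O+\mathcal O\boxtimes\mathcal O(-D_j)\big)\Big).$$
*In particular, on the set of classes $A$ for which both $A$ and $-K_X-A$ are ample, $\#\mathcal P(A)$ agrees with a polynomial in $A$ of degree at most $2n$. If $A=B$, then*
$$\#\mathcal P(A)=\int_{X\times X}\widehat A(X\times X)\prod_{j=1}^d\big(e^{D_j'}+e^{D_j''}\big),\tag{$*$}$$
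*where $D_j'$ and $D_j''$ are the pull-backs of $D_j$ from the two factors.*

*(ii) The scheme $Z$, if non-empty, is a complete intersection in $X\times X$ of dimension $n-\rho$ with trivial dualizing sheaf. In every case*
$$p_A(-1,\dots,-1)=(-1)^n\chi\big(Z,\mathcal O(A)\boxtimes\mathcal O(-B)\big).$$

*(iii) The line bundles in $\mathcal E(A)\cup\{\mathcal O\}$, suitably ordered, form a strong exceptional collection. The set $\mathcal P(A)$ is non-empty if and only if $1\in K(X)\otimes\mathbb Q$ is a linear combination of the line bundles in $\mathcal E(A)$.*

*(iv) In characteristic two, $\mathcal P(A)$ is non-empty if and only if a general member of $|A|$ is Frobenius split.*

Over $\mathbb C$, a toric Fano manifold is spin precisely when $-K_X=2A$ for some $A$. The right side of $(*)$ is then the index of the Dirac operator of $X\times X$ twisted by $\bigotimes_j(\mathcal O(D_j')\oplus\mathcal O(D_j''))$. Denote it by $\nu(X)$.

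The tangent bundle of $X$ is stably $\bigoplus\mathcal O(D_j)$. Conjugating some of the summands gives other invariant stably complex structures. We call such a structure a *toric $SU$-structure* if its first Chern class is zero (compare [LP]).

**Theorem 1.3.** *The following statements, each taken over all dimensions, are equivalent.*

*(a) Every smooth lattice polytope is normal.*

*(b) For any two ample classes $A,B$ on a nonsingular projective toric variety, the map $H^0(A)\otimes H^0(B)\to H^0(A+B)$ is onto.*

*(c) If $P$ is smooth and $2P$ has an interior lattice point, then $P$ has two lattice points, possibly equal, that lie on no common facet.*

*(d) Every spin toric Fano manifold has a toric $SU$-structure.*

*(e) Every spin toric Fano manifold $X$ has $\nu(X)\neq0$.*

*(f) In characteristic two, if $X$ is a nonsingular toric Fano variety with $-K_X=2A$, then a general member of $|A|$ is Frobenius split.*

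The method is as follows. By a vanishing theorem of Mustaţă, neither $E=A-D_S$ nor its inverse has higher cohomology. Hence the polynomial $\chi(E)\chi(-E)$ takes the value $1$ when $E$ is trivial and $0$ otherwise. Summing over $S$ gives (i), and Serre duality turns (i) into (ii). To pass to an arbitrary lattice point of an arbitrary smooth polytope, we use a projective bundle followed by simplicial wedges.

These results fall short of proving or disproving Oda's conjecture. We cannot show that $\nu(X)$ is always non-zero, and we do not obtain a new class of normal polytopes.

The conjecture is known in dimension three (see Curtis and Liu [CL], who shorten a proof of Michałek) and for combinatorial products of simplices [CLL]. Bruns [Br] describes the search for counterexamples. The relation between normality and nef partitions goes back to Batyrev and Nill [BN], and the wedge construction to Ewald [E] and to [BBCG]. Mustaţă's theorem is combined with monomial counting on toric Fano varieties, for a different purpose, in [U]. The point here is to apply it to a class and its inverse at once. The right side of (i) can be computed in the presentation of the $K$-ring given by Sankaran and Uma [SU].

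## 2. The varieties $X(a)$

This section reduces the factorization of a monomial to the situation of Definition 1.1.

**Lemma 2.1.** *Let $a\in\mathbb Z^d$ have all $a_j\ge1$. There is a nonsingular projective toric variety $X(a)$ with an identification $\operatorname{Pic}(X(a))=\operatorname{Pic}(X)$ such that:*

*(i) its invariant prime divisors are $D_{j,l}$ for $1\le j\le d$ and $1\le l\le a_j$, and $D_{j,l}$ has the class of $D_j$;*

*(ii) every class that is ample on $X$ is ample on $X(a)$, and $-K_{X(a)}=[a]$;*

*(iii) if $[a]=A+B$ with $A,B$ ample, and if $t_{j,l}=t_j$ for all $l$, then the polynomial $p_A$ of $X(a)$ equals*
$$\sum_{y}\ \prod_{j}\binom{a_j}{y_j}t_j^{y_j},$$
*where $y$ runs over the lattice points of $P(A)$ with $a-y\in P(B)$.*

**Proof.** Let $s:\mathbb R^{\sum a_j}\to\mathbb R^d$ add up the coordinates in each of $d$ blocks of sizes $a_1,\dots,a_d$. For $E$ ample, let $P'(E)$ be the set of non-negative points of $s^{-1}(P(E))$.

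The supports of the vertices of $P(E)$ are the complements $J$ of the maximal cones of the fan. For each such $J$, the classes $D_j$ with $j\in J$ form a $\mathbb Z$-basis of $\operatorname{Pic}(X)$.

A point of $P'(E)$ is a vertex exactly when the classes indexed by its support are linearly independent. So a vertex of $P'(E)$ is obtained from a vertex of $P(E)$ by placing each non-zero coordinate in one position of its block. These vertices are integral, their supports do not depend on $E$, and each support indexes a $\mathbb Z$-basis of $\operatorname{Pic}(X)$.

It follows that the coordinates vanishing at a vertex are lattice coordinates on the affine span of $P'(E)$. Hence the polytopes $P'(E)$ are smooth and have a common normal fan. Every coordinate vanishes at some vertex and therefore defines a facet. Let $X(a)$ be the variety of this fan. Then (i) and (ii) hold.

For (iii), a subset meeting the $j$-th block in $y_j$ elements has class $[y]$. There are $\prod_j\binom{a_j}{y_j}$ such subsets. ∎

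**Lemma 2.2.** *Suppose that $H^0(A)\otimes H^0(B)\to H^0(A+B)$ is not onto for some ample classes $A,B$ on $X$. Then there is a nonsingular toric Fano variety $X'$ with $-K_{X'}=2H$ and $\mathcal P(H)=\emptyset$.*

**Proof.** Let $Y$ be the bundle of rank one quotients of $\mathcal O(A)\oplus\mathcal O(B)$. It is a nonsingular projective toric variety, and its tautological class $H$ is ample. We have
$$H^0(H)=H^0(A)\oplus H^0(B),\qquad H^0(2H)=H^0(2A)\oplus H^0(A+B)\oplus H^0(2B),$$
compatibly with multiplication. So some lattice point $z$ of $2P(H)$ is not a sum of two lattice points of $P(H)$.

Let $G$ be the face of $P(H)$ such that $z$ lies in the relative interior of $2G$. Then $G$ is a smooth polytope of positive dimension, and $z$ is not a sum of two lattice points of $G$. Replace $Y$ by the toric variety of $G$, and $H$ by its restriction.

The point $z$ now corresponds to a monomial $x^a$ with $[a]=2H$ and all $a_j\ge1$. By Lemma 2.1, $X'=Y(a)$ has the required properties. ∎

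**Remark 2.3.** Lemma 2.1(iii) and Theorem 1.2(i) together give a Riemann–Roch formula for all decompositions of a lattice point of $P(A+B)$, for any ample $A$ and $B$. If the point is on the boundary, one first passes to the face containing it in its relative interior.

## 3. K-theory

In this section we prove parts (i), (ii) and (iii) of Theorem 1.2. We use the following theorem of Mustaţă [M, Theorem 0.1], which holds in every characteristic.

**Theorem 3.1.** *Let $E\in\operatorname{Pic}(X)$. If $E+[c]$ is an ample $\mathbb Q$-divisor class for some rational $c\in[0,1]^d$, then $H^i(X,E)=0$ for all $i>0$.*

From now on, assume that $-K_X=A+B$ with $A$ and $B$ ample.

**Lemma 3.2.** *For every $S$, the number $\chi(A-D_S)\,\chi(B-D_{S^c})$ is $1$ if $S\in\mathcal P(A)$ and $0$ otherwise.*

**Proof.** Put $E=A-D_S$. Since $A+B=D_S+D_{S^c}$, we have $-E=B-D_{S^c}$. Theorem 3.1 applies to both $E$ and $-E$, so the number in question is $h^0(E)\,h^0(-E)$. On a projective variety, a line bundle and its inverse both have non-zero sections only if the bundle is trivial. In that case the product is $1$. ∎

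**Proof of Theorem 1.2(i).** Expand the product and use the Künneth formula. The right side of the first formula becomes
$$\sum_S t^S\,\chi(A-D_S)\,\chi(B-D_{S^c}),\tag{1}$$
which equals $p_A(t)$ by Lemma 3.2. After substituting $B=-K_X-A$, each of the two Euler characteristics is a polynomial in $A$ of degree at most $n$.

Now let $A=B$. Since $\operatorname{td}(X)=e^{-K_X/2}\widehat A(X)$, we have $e^A\operatorname{td}(X)=e^{\sum D_j}\widehat A(X)$. Put all $t_j=1$ and apply Riemann–Roch. The identity
$$e^{D_j'+D_j''}\big(e^{-D_j'}+e^{-D_j''}\big)=e^{D_j'}+e^{D_j''}$$
then gives $(*)$. ∎

**Proof of Theorem 1.2(ii).** As a set, $Z$ is the union over all $S$ of the products
$$\Big(\bigcap_{j\in S}D_j\Big)\times\Big(\bigcap_{j\notin S}D_j\Big).$$
Each of these is empty or has codimension $d$. So the sections $x_j\boxtimes x_j$ form a regular sequence along $Z$, and $Z$ is empty or has dimension $2n-d=n-\rho$. The sum of the classes of these sections is $-K_{X\times X}$, so the dualizing sheaf of $Z$ is trivial by adjunction.

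The Koszul resolution of $\mathcal O_Z$ gives
$$\chi\big(Z,\mathcal O(A)\boxtimes\mathcal O(-B)\big)=\sum_S(-1)^{|S|}\chi(A-D_S)\,\chi(-B-D_S).$$
By Serre duality,
$$\chi(-B-D_S)=(-1)^n\chi(K_X+B+D_S)=(-1)^n\chi(B-D_{S^c}).$$
Comparing with (1) completes the proof. ∎

**Proof of Theorem 1.2(iii).** Let $2E=A-D_S$ and $2E'=A-D_{S'}$. Then
$$E+\tfrac12D_S=\tfrac12A,\qquad -E+\tfrac12D_{S^c}=\tfrac12B,\qquad E-E'+\tfrac12\big(D_S+D_{S'^c}\big)=-\tfrac12K_X.$$
In each equation the added divisor has coefficients in $[0,1]$ and the right side is ample. By Theorem 3.1, and since $H^i(X,\mathcal O)=0$ for $i>0$, there are no higher Ext groups between members of $\mathcal E(A)\cup\{\mathcal O\}$.

Order the distinct members by their degree with respect to an ample class. A non-zero homomorphism between two distinct members strictly raises the degree. So the collection is strong exceptional.

The matrix of the Euler form on the collection is therefore unitriangular, and its members are linearly independent in $K(X)\otimes\mathbb Q$. Hence $1$ is in the span of $\mathcal E(A)$ if and only if $\mathcal O\in\mathcal E(A)$. This says that $A\sim D_S$ for some $S$. ∎

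**Example 3.3.** For $X=\mathbb P^1$, the integral $(*)$ is the coefficient of $h'h''$ in $(e^{h'}+e^{h''})^2$, which is $2$.

For $X=\mathbb P^2$, with $A=\mathcal O(1)$ and $B=\mathcal O(2)$, the scheme $Z$ is a hexagon of lines, of degree $3$ with respect to each factor. Part (ii) gives $p_A(-1,-1,-1)=3-6=-3$, in agreement with $p_A=t_1+t_2+t_3$.

## 4. Frobenius splitting and normality

In this section we prove part (iv) of Theorem 1.2 and deduce Theorem 1.3.

We use the criterion of Mehta and Ramanathan [MR]. A connected nonsingular projective variety $Y$ of dimension $m$ in characteristic $p$ is Frobenius split if and only if the Frobenius map $H^m(Y,\omega_Y)\to H^m(Y,\omega_Y^{p})$ is non-zero. The computation below is the toric form of Fedder's criterion [Fe].

**Proof of Theorem 1.2(iv).** If $n=1$, then $X=\mathbb P^1$ and $A=\mathcal O(1)$, and both conditions hold. So let $n\ge2$.

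The class $A$ is very ample, so a general $f=\sum c_ax^a\in H^0(A)$ defines a connected nonsingular divisor $Y$. By adjunction, $\omega_Y=\mathcal O_Y(-B)$. Squaring gives a map from the first of the following exact sequences to the second:
$$0\to\mathcal O(K_X)\xrightarrow{\,f\,}\mathcal O(-B)\to\omega_Y\to0,$$
$$0\to\mathcal O(K_X-B)\xrightarrow{\,f\,}\mathcal O(-2B)\to\omega_Y^{2}\to0.$$
On the left-hand terms this map is $\xi\mapsto f\xi^2$.

By Serre duality and Theorem 3.1, the groups $H^{n-1}(-B)$ and $H^{n-1}(-2B)$ vanish. The group $H^n(-B)$ is dual to $H^0(-A)=0$. Hence $H^{n-1}(\omega_Y)\cong H^n(K_X)$, and $H^{n-1}(\omega_Y^2)$ injects into $H^n(K_X-B)$. So $Y$ is Frobenius split if and only if $f\xi^2\ne0$ for a generator $\xi$ of $H^n(K_X)$.

For any class $E$, the group $H^n(X,E)$ has a basis of Laurent monomials $x^b$ with $[b]=E$ and all $b_j\le-1$. Multiplication by a section is multiplication of monomials, in which terms with a non-negative exponent are discarded, and Frobenius is squaring.

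Thus we may take $\xi=(x_1\cdots x_d)^{-1}$. Then $f\xi^2$ is the sum of the terms $c_ax^a(x_1\cdots x_d)^{-2}$ for which all $a_j\le1$. For general $f$, this sum is non-zero exactly when $H^0(A)$ contains a squarefree monomial, that is, when $\mathcal P(A)\ne\emptyset$. ∎

**Proof of Theorem 1.3.** Let (s) be the statement that $\mathcal P(A)\ne\emptyset$ for every nonsingular toric Fano variety with $-K_X=2A$. Like (a), (b) and (c), it does not depend on the ground field.

Conjugating the summands $\mathcal O(D_j)$ with $j\in S$ gives a stably complex structure with first Chern class $D_{S^c}-D_S=2(A-D_S)$. Since $H^2(X;\mathbb Z)=\operatorname{Pic}(X)$ has no torsion, (s) is equivalent to (d). By parts (i) and (iv) of Theorem 1.2, (s) is also equivalent to (e) and to (f).

Lemma 2.2 shows that (s) implies (b). Applying (b) to the pairs $(A,kA)$ for $k\ge1$ gives (a).

Assume (a), and write an interior lattice point of $2P$ as a sum of two lattice points of $P$. These two points cannot lie on a common facet. So (a) implies (c).

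Finally assume (c), and let $-K_X=2A$ with $A$ ample. The point $(1,\dots,1)$ is interior to $2P(A)$. So there are lattice points $y,y'\in P(A)$ with $y_j+y_j'\ge1$ for all $j$. The divisor $\sum_j(y_j+y_j'-1)D_j$ is effective and linearly equivalent to zero, hence it is zero. Thus $y$ has all its entries in $\{0,1\}$, and its support belongs to $\mathcal P(A)$. This proves (s). ∎

**Concluding remark 4.1.** The Fano hypothesis in (d) cannot be dropped. The Hirzebruch surface $\mathbb F_4$ is spin, and its invariant divisors have classes $\varphi,\varphi,\sigma,\sigma+4\varphi$, where $\varphi$ is a fibre and $\sigma$ is the negative section. No choice of signs makes these classes sum to zero. So a proof that $\nu(X)\ne0$ always yields a toric $SU$-structure must use positivity, as Lemma 3.2 does, and not only the spin condition.
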